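\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bits}[1]{\{0,1\}^{#1}}
\newcommand{\seq}[1]{\langle #1 \rangle}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\RAN}{2\text{-}\mathsf{RAN}}
\newcommand{\IP}{\mathsf{IPHP}}
\newcommand{\IS}{\mathsf{I}\Sigma}
\newcommand{\BS}{\mathsf{B}\Sigma}
\newcommand{\CS}{\mathsf{C}\Sigma}
\newcommand{\php}[2]{(#1\not\hookrightarrow #2)'}

\begin{document}

\title{Pigeonhole principles and the first-order part of $2$-randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

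\begin{abstract}
We determine the first-order consequences, over $\RCA$, of the existence of $2$-random sequences. They are axiomatized by a strictly increasing sequence of iterated pigeonhole principles. Although they all follow from $\BS_2$, they cannot be axiomatized by any set of sentences of bounded quantifier complexity. We also show that the existence of $2$-random sequences implies none of the usual weak pigeonhole principles for $\Sigma_2$ maps, and we characterize the implications that hold among the latter.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Principles asserting that certain infinite sets exist often have consequences for the natural numbers. The \emph{first-order part} of a theory in second-order arithmetic is the set of sentences of first-order arithmetic that it proves, and identifying it is a basic task of reverse mathematics. The answer is usually a familiar fragment of Peano arithmetic. For instance, the first-order part of the base theory $\RCA$ is $\IS_1$. By a theorem of Harrington this does not change if one adds weak K\"onig's lemma, and hence Martin-L\"of random sequences. For background see Simpson \cite{Simpson}, H\'ajek and Pudl\'ak \cite{HP}, and Downey and Hirschfeldt \cite{DH}.

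The situation is different one level up. The principle $\RAN$ asserts that relative to every set there is a $2$-random sequence (Definition \ref{defn:ran}). It arises in the study of the dominated convergence theorem \cite{ADR} and of the rainbow Ramsey theorem \cite{CS,CM}. To see why it has arithmetical content, suppose that a $\Sigma_2$ injection maps all numbers into a bounded set. Then, relative to the halting problem, all strings have descriptions of bounded length, so no sequence is $2$-random. Conidis and Slaman \cite{CS} showed that $\RAN$ implies the cardinality scheme $\CS_2$, which rules out such injections and is not provable in $\IS_1$. They also showed that the first-order consequences of $\RAN$ follow from $\BS_2$. Work of Slaman and Haken (see \cite{Haken}) showed that $\BS_2$ itself is not among them. This left the problem of finding the first-order part of $\RAN$, which we solve here.

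The best previous upper bound is a pigeonhole principle. We use the notation of Dzhafarov and Goh \cite{DG}, who studied the following statements as problems under Weihrauch reducibility. Throughout, $\N$ denotes the numbers of the model at hand, and $\omega$ denotes the standard numbers.

\begin{defn}
For $m>n\geq 2$, the statement $\php{m}{n}$ says that whenever a sequence $(f_s:m\to n)_{s\in\N}$ converges pointwise, there are $x\neq y$ with $\lim_s f_s(x)=\lim_s f_s(y)$.
\end{defn}

\noindent By the limit lemma, this is equivalent over $\RCA$ to the nonexistence of a $\Sigma^0_2$ injection from $m$ to $n$. It is provable for each standard $n$, while $\forall n\,\php{n+1}{n}$ is equivalent to $\BS^0_2$ \cite{DP}. Belanger, Chong, Wang, Wong, and Yang \cite{BCWWY} found a form of K\"onig's lemma that implies $\RAN$ and is conservative over the \emph{weak pigeonhole principle} $\forall n\,\php{2n}{n}$. To our knowledge it was open whether this upper bound, or the lower bound $\CS_2$, is exact. We show that neither is. The correct principles are obtained by iterating a pigeonhole argument.

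\begin{defn}
A \emph{forest} is a partial order in which the predecessors of each element form a finite chain. For a forest $F$, let $\partial^0F=F$, and let $\partial^{k+1}F$ be the set of elements of $F$ that lie below infinitely many elements of $\partial^kF$. We say that $F$ is \emph{$k$-deep} if $\partial^kF$ is infinite.
\end{defn}

\noindent The sets $\partial^kF$ decrease with $k$. A forest with an infinite chain is $k$-deep for every $k\in\omega$. Inside a model of arithmetic, ``infinite'' means unbounded.

\begin{defn}
For an injection $f:2^{<\N}\to2^{<\N}$ and a number $c$, let
\[ I_c(f)=\{\sigma : |f(\sigma)|\geq|\sigma|-c\}, \]
ordered by extension. For $k\in\omega$, the \emph{iterated pigeonhole principle} $\IP_k$ says that for every injection $f$ there is a $c$ such that $I_c(f)$ is $k$-deep. The first-order sentence $\IP_k^-$ says the same for computable $f$.
\end{defn}

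\noindent Since there are $2^\ell$ strings of length $\ell$ and only $2^\ell-1$ shorter ones, $\RCA$ proves $\IP_0$. The principle $\IP_1$ asks for arbitrarily long incompressible strings that have arbitrarily long incompressible extensions, and so on. Our main result is the following.

\begin{thm}\label{thm:main}\
\begin{enumerate}
	\item The first-order part of $\RCA+\RAN$ is axiomatized by $\IS_1+\{\IP_k^-:k\in\omega\}$. Moreover, $\RCA+\RAN$ and $\RCA+\{\IP_k:k\in\omega\}$ have the same $\Pi^1_1$ consequences.
	\item For every $k\in\omega$, the theory $\RCA+\IP_k$ does not prove $\IP_{k+1}^-$.
	\item There is no $n\in\omega$ such that the first-order part of $\RCA+\RAN$ is axiomatized by a set of $\Pi_n$ sentences.
\end{enumerate}
\end{thm}

\noindent Part (1) unfolds a characterization of $2$-randomness into finite approximations. Most of the work lies in parts (2) and (3), which show that no substantially simpler answer exists. In particular, no induction, bounding, or pigeonhole scheme for formulas of a fixed complexity captures $\RAN$. The principles $\php{m}{n}$ can in fact fail as badly as possible.

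\begin{thm}\label{thm:nophp}
There is a model of $\RCA+\RAN$ that has nonstandard numbers, and in which $\php{m}{n}$ fails for every nonstandard $n$ and every $m>n$.
\end{thm}

\noindent Thus $\RAN$ does not even imply $\forall n\,\exists m\,\php{m}{n}$, the $\Sigma_2$ case of Kaye's generalized pigeonhole principle \cite{Kaye95}.

We prove the three parts of Theorem \ref{thm:main} in Sections \ref{sec:axioms}, \ref{sec:models} and \ref{sec:complexity}. The main tool is a construction that turns a forest $F$ into a model of $\IS_1$ which satisfies $\IP^-_{k+1}$ exactly when $F$ is $k$-deep. In Section \ref{sec:additional} we prove Theorem \ref{thm:nophp}. There we also answer, for provable implication in place of Weihrauch reducibility, the question of \cite{DG} about which pigeonhole principles lie below which.

\section{Relationships between $\RAN$ and $\IP_k$}\label{sec:axioms}

In this section $(M,Z)$ is a model of $\IS_1$ in the language with a predicate for the set $Z$, and \emph{$Z$-computable} means $\Delta_1$-definable in $(M,Z)$ with parameters. A sequence $X:M\to2$ is \emph{amenable} if $X\res\ell$ is coded in $M$ for every $\ell\in M$. The \emph{density} of $S\subseteq\bits{\ell}$ is $2^{-\ell}|S|$. We formalize $2$-randomness by $\Sigma^0_2$ tests, as in \cite{ADR,NS}.

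\begin{defn}\label{defn:ran}\
\begin{enumerate}
	\item A \emph{$\Sigma^0_2$ test} is an array of binary trees $T_{c,i}$ such that for all $c$ and $n$, some level of $\bigcup_{i<n}T_{c,i}$ has density at most $2^{-c}$. It \emph{captures} $X$ if for every $c$ there is an $i$ such that $X$ is a path through $T_{c,i}$.
	\item $X$ is \emph{$2$-random relative to $Z$} if no $Z$-computable $\Sigma^0_2$ test captures it. The principle $\RAN$ says that for every $Z$ there is such an $X$.
	\item A \emph{limit test} is an array of sets $D_{c,\ell}\subseteq\bits{\ell}$ of density at most $2^{-c}$. It \emph{captures} $X$ if for every $c$ we have $X\res\ell\in D_{c,\ell}$ for all large $\ell$.
\end{enumerate}
\end{defn}

\noindent In (1) one may instead bound the limit of the densities. Replacing $c$ by $c+1$ shows that this gives the same notion of randomness.

\begin{lem}\label{lem:compress}
Every limit test $D$ computes an injection $f$ such that $|f(\sigma)|\leq\ell-c+1$ whenever $\sigma\in D_{2c,\ell}$.
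\end{lem}
\begin{proof}
We may assume that $D_{0,\ell}=\bits{\ell}$. Given $\sigma$ of length $\ell$, take the largest $c$ with $\sigma\in D_{2c,\ell}$; necessarily $2c\leq\ell$. Let $f(\sigma)=0^c1\beta$, where $\beta$ is the position of $\sigma$ in $D_{2c,\ell}$, written with $\ell-2c$ bits. From $f(\sigma)$ we can recover $c$, then $\ell$, and then $\sigma$.
\end{proof}

We need a way to turn an arbitrary program into a limit test. Given an oracle $Y$ and numbers $e,c,s$, look for the largest $\ell\leq s$ such that $\Phi^Y_e(c,\ell)$ halts within $s$ steps and outputs a subset of $\bits{\ell}$ of density at most $2^{-c}$. Let $D^Y[e,c,s]$ be the set of strings of length $s$ that extend a member of this output, or $\emptyset$ if there is no such $\ell$. For fixed $e$ and $Y$, these sets always form a limit test. If $\Phi_e^Y$ is itself a limit test capturing $X$, then the new test also captures $X$, because for each $c$ the chosen $\ell$ tends to infinity with $s$.

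The next proposition is a version of the characterization of $2$-randomness by incompressibility due to Miller \cite{Miller} and to Nies, Stephan, and Terwijn \cite{NST}, which Nies and Shafer \cite{NS} formalized in $\RCA$. We give a proof because we cannot yet assume any induction relative to $X$.

\begin{prop}\label{prop:char}
For amenable $X$, the following are equivalent:
\begin{enumerate}
	\item some $Z$-computable $\Sigma^0_2$ test captures $X$;
	\item some $Z$-computable limit test captures $X$;
	\item there is a $Z$-computable injection $f$ such that each $I_c(f)$ contains only boundedly many initial segments of $X$.
\end{enumerate}
Moreover, a single injection witnesses (3) for all such $X$.
\end{prop}
\begin{proof}
Given a $\Sigma^0_2$ test, let $D_{c,\ell}$ be level $\ell$ of $\bigcup_{i<n}T_{c,i}$, where $n\leq\ell$ is largest such that this level has density at most $2^{-c}$. The densities of the levels of a tree do not increase, so $n$ tends to infinity with $\ell$. Hence (1) implies (2). For the converse, let $T_{c,i}$ consist of the $\sigma$ such that $\sigma\res\ell\in D_{c,\ell}$ whenever $i\leq\ell\leq|\sigma|$. Level $n$ of $\bigcup_{i<n}T_{c,i}$ is contained in $D_{c,n}$, so this is a test, and it captures $X$.

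Lemma \ref{lem:compress} shows that (2) implies (3). For the converse, use $D_{c,\ell}=\bits{\ell}\setminus I_c(f)$. For the last claim, apply Lemma \ref{lem:compress} to $D_{c,s}=\bigcup_{e<s}D^Z[e,c+e+1,s]$, a limit test that captures every $X$ satisfying (2).
\end{proof}

The next two proofs adapt the classical arguments that $2$-random sequences are generalized low and that their halves are relatively random (see \cite{DH}).

\begin{lem}\label{lem:induction}
If $X$ is amenable and $2$-random relative to $Z$, then $(M,Z\oplus X)\models\IS_1$.
\end{lem}
\begin{proof}
By amenability, a $\Sigma_1$ formula $\psi(e)$ in $Z\oplus X$ is equivalent to $\exists\ell\,\theta(e,X\res\ell)$, where $\theta$ is $Z$-computable and is preserved when the string is extended. Let
\[ A(b,\ell)=\sum_{e<b}2^{-\ell}\,|\{\sigma\in\bits{\ell}:\theta(e,\sigma)\}|. \]
This is at most $b$ and is nondecreasing in $\ell$. By $\IS_1$ in $(M,Z)$, there is a least $\ell_b$ at which $\lfloor2^bA(b,\ell)\rfloor$ attains its maximum. The relation $\ell=\ell_b$ is $\Pi_1$ in $Z$.

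Call $\sigma$ \emph{late for $(b,\ell)$} if $|\sigma|\geq\ell$ and, for some $e<b$, the statement $\theta(e,\sigma)$ holds while $\theta(e,\sigma\res\ell)$ fails. At each length $L\geq \ell_b$, the strings that are late for $(b,\ell_b)$ have density at most $A(b,L)-A(b,\ell_b)<2^{-b}$.

Suppose $i=\seq{b,\ell,\sigma}$, where $b>c$ and $\sigma$ is late for $(b,\ell)$. Let $T_{c,i}$ consist of the strings $\tau$ comparable with $\sigma$ such that $\ell=\ell_b$ has not been refuted by stage $|\tau|$. For other $i$, let $T_{c,i}$ be empty. Given $n$, by $\IS_1$ there is a level by which all the trees with $i<n$ and $\ell\neq\ell_b$ have died. So every sufficiently high level of $\bigcup_{i<n}T_{c,i}$ has density at most $\sum_{b>c}2^{-b}\leq2^{-c}$, and we have defined a $\Sigma^0_2$ test.

This test does not capture $X$. Hence, for all large $b$, no initial segment of $X$ is late for $(b,\ell_b)$. For $e<b$, the formula $\psi(e)$ is then equivalent to $\theta(e,X\res\ell_b)$, for which induction holds.
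\end{proof}

\begin{prop}\label{prop:expand}
If some amenable $X$ is $2$-random relative to $Z$, then $M$ expands to a model of $\RCA+\RAN$ containing $Z$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:induction}, the $(Z\oplus X)$-computable sets form a model of $\RCA$. Write $X=X_0\oplus Y$, and suppose that a limit test $\Phi_e^{Z\oplus X_0}$ captures $Y$. For $s=\lfloor\ell/2\rfloor$, let $D_{c,\ell}$ be the set of strings of length $\ell$ that extend some $\sigma\oplus\tau$ with $|\sigma|=s$ and $\tau\in D^{Z\oplus\sigma}[e,c,s]$. This is a $Z$-computable limit test capturing $X$, which is impossible. So $Y$ is $2$-random relative to $Z\oplus X_0$. By symmetry, $X_0$ is $2$-random relative to $Z\oplus Y$, and hence relative to $Z$.

Repeat the argument with $Y$ and $Z\oplus X_0$ in place of $X$ and $Z$, and so on. We obtain $X$-computable sets $X_j$ for $j\in\omega$ such that $X_j$ is $2$-random relative to $Z_j=Z\oplus X_0\oplus\dots\oplus X_{j-1}$. The sets computable from some $Z_j$ form the required model.
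\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Assume $\RAN$, let $f$ be an injection, and let $X$ be $2$-random relative to $f$. By Proposition \ref{prop:char}, some $I_c(f)$ contains unboundedly many initial segments of $X$. By induction on $k\in\omega$, they all belong to $\partial^kI_c(f)$. Thus $\RCA+\RAN$ proves every $\IP_k$.

Conversely, suppose that $(M,Z)$ satisfies $\IS_1$ and, for every $k$, the restriction of $\IP_k$ to $Z$-computable injections. Both remaining claims follow if some elementarily equivalent structure expands to a model of $\RCA+\RAN$. So we may assume that $(M,Z)$ is countable and recursively saturated (see \cite{Kaye91}).

Let $f$ be the single injection from Proposition \ref{prop:char}. By recursive saturation, there is a $c$ such that $I=I_c(f)$ is $k$-deep for all $k\in\omega$. Recursive saturation also shows that $J=\bigcap_{k\in\omega}\partial^kI$ is nonempty, and that every member of $J$ has arbitrarily long extensions in $J$. Since $M$ is countable, $J$ contains a chain whose lengths are cofinal in $M$. Its union is amenable, and is $2$-random relative to $Z$ by the choice of $f$. Apply Proposition \ref{prop:expand}.
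\end{proof}

\section{Models built from forests}\label{sec:models}

Let $\mathcal{F}$ be the set of forests whose elements are positive even standard numbers and whose order is contained in the usual order of $\omega$. (The odd numbers are reserved for Section \ref{sec:additional}.) In this section we prove the following.

\begin{thm}\label{thm:forest}
For each $F\in\mathcal{F}$ there is a model $M_F\models\IS_1$ such that, for all $k\in\omega$, we have $M_F\models\IP^-_{k+1}$ if and only if $F$ is $k$-deep.
\end{thm}

\noindent Theorem \ref{thm:main}(2) follows at once. Let $F$ be a copy of the forest of nonempty sequences from $\omega$ of length at most $k$. It is not $k$-deep, but it is $(k-1)$-deep if $k\geq1$. So $M_F$, together with its computable sets, satisfies $\RCA+\IP_k+\neg\IP^-_{k+1}$.

\subsection{Submodels with a cofinal sequence}\label{sub:base}

Our models are submodels of definable elements, of the kind introduced by Paris and Kirby \cite{PK}. Fix an $\aleph_1$-saturated elementary extension $\cN$ of the standard model. Finite sets and functions in the sense of $\cN$ are identified with their codes, and all theorems of finite combinatorics apply to them.

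Let $\operatorname{bb}(a)$ be the maximum of $2^a$ and the running times of all halting computations $\varphi_e(x)$ with $e,x\leq a$. We adopt the convention that outputs are bounded by running times. Fix a nonstandard $g_0\in\cN$, and let $g_{i+1}=\operatorname{bb}(g_i)$ for $i\in\omega$. Let $K$ be the countable set of all values $\varphi_e(\seq{g_0,\dots,g_i})$ with $e,i\in\omega$. It is closed under standard partial computable functions, and the $g_i$ are cofinal in it.

\begin{lem}\label{lem:approx}
There are an enumeration $(a_i)_{i\in\omega}$ of $K$ and a total computable function $G$, with parameter $g_0$, such that for each $i\in\omega$ there is an $r\in\omega$ with $G(i,s)=a_i$ for all $s\geq g_r$.
\end{lem}
\begin{proof}
To compute $G(\seq{e,j},s)$, follow the definition of $\varphi_e(\seq{g_0,\dots,g_j})$, treating every computation that has not halted in $s$ steps as divergent. Output $0$ if the last computation diverges. For standard $e$ and $j$, the relevant halting times are bounded by some $g_r$.
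\end{proof}

Suppose we are given nonempty finite sets $\Lambda_1,\Lambda_2,\ldots\in K$, and let $\Omega_s=\Lambda_1\times\dots\times\Lambda_s$ for $s\in\omega$. A \emph{variable} is a function in $K$ whose domain is some $\Omega_s$. An \emph{event} is a subset of some $\Omega_s$ that belongs to $K$. By ignoring later coordinates, we apply variables and events to longer tuples as well. For $\bar p=(p_1,p_2,\dots)$ with $p_i\in\Lambda_i$ in $\cN$, let
\[ K[\bar p]=\{u(\bar p): u\text{ is a variable}\}. \]

\begin{lem}\label{lem:submodel}
Let $M=K[\bar p]$.
\begin{enumerate}
	\item $K\subseteq M\preceq_{\Sigma_1}\cN$, and the $g_i$ are cofinal in $M$.
	\item Suppose a bounded set is defined in $\cN$, with parameters in $M$, by a formula built from $\Sigma_1$ formulas using connectives and bounded quantifiers. Then it belongs to $M$. If the parameters are in $K$, then it belongs to $K$.
	\item $M\models\IS_1$.
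\end{enumerate}
\end{lem}
\begin{proof}
Constant variables give $K\subseteq M$, and the range of each variable is bounded by some $g_i$. Let $\varphi$ be a standard partial computable function and $\bar u$ a tuple of variables. All the halting computations $\varphi(\bar u(p))$ halt within $g_r$ steps, for a single $r$. So the function $p\mapsto\varphi(\bar u(p))$, with default value $0$, is a variable. Hence $M$ is closed under $\varphi$. In particular, it is closed under taking least witnesses to $\Delta_0$ formulas, which gives (1).

A set as in (2) can be computed from its bound, its parameters, and a sufficiently large $g_r$. For (3), if a $\Sigma_1$ formula with parameters in $M$ fails somewhere in $M$, then by (1) and (2) its least failure in $\cN$ is also its least failure in $M$.
\end{proof}

\subsection{The construction}

From now until Section \ref{sub:implications}, let $\Lambda_i=\bits{g_i}$. We also write $p_i$ for the $i$th coordinate variable. For a finite chain $C$ of $F$, possibly empty, let $w_C$ be the variable obtained by concatenating the $p_i$ for $i\in C$ in increasing order. We shall choose $\bar p$ so that each $w_C(\bar p)$ looks random, while creating as many dependencies among other strings as this allows.

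The dependencies come from the next lemma, a form of the leftover hash lemma of Impagliazzo, Levin, and Luby \cite{ILL}. For a nonempty finite set $P$, we write $P[\,\cdots]$ for the proportion of its elements that have the indicated property.

\begin{lem}\label{lem:hash}
Let $t,x,v_1,\dots,v_q$ be functions on a nonempty finite set $P$, where $q\geq1$ and $x$ takes values in $\bits{\ell}$. Suppose that at least half of the $p\in P$ satisfy
\[ P[t=t(p),\,v_i=v_i(p)]\leq2^{-\ell}P[v_i=v_i(p)]\quad\text{for all }i. \]
Then there is a set $Q\subseteq P$ such that
\begin{enumerate}
	\item $|Q|\geq2^{-\ell-2}|P|$;
	\item on $Q$, the value of $t$ determines the value of $x$;
	\item $Q[v_i=\alpha]\leq16q\,P[v_i=\alpha]$ for all $i$ and $\alpha$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $E$ be the set of $p$ satisfying the hypothesis, and let $V_i(p)$ be the fiber of $v_i$ containing $p$. Choose a uniformly random function $h$ from the range of $t$ to $\bits{\ell}$, and let $Q_0=\{p:h(t(p))=x(p)\}$.

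Fix $p\in E$ and condition on $p\in Q_0$. At most $2^{-\ell}|V_i(p)|$ points of $V_i(p)$ have the same value of $t$ as $p$, and each other point lies in $Q_0$ with probability $2^{-\ell}$. So $|Q_0\cap V_i(p)|$ has conditional expectation at most $2^{1-\ell}|V_i(p)|$. By Markov's inequality, with conditional probability at least $1/2$,
\[ |Q_0\cap V_i(p)|\leq4q\,2^{-\ell}|V_i(p)|\quad\text{for all }i. \]
Let $Q$ be the set of $p\in E\cap Q_0$ with this property. Its expected size is at least $2^{-\ell-1}|E|$, so (1) holds for some $h$. Property (2) is clear, and (3) follows from (1) and the last display.
\end{proof}

Say that a variable has \emph{length} $\ell$ if all its values lie in $\bits{\ell}$. Independently of $F$, fix three lists indexed by $s\geq1$, in each of which the $s$th entry involves only the first $s$ coordinates:
\begin{itemize}
	\item a list $(A_s)$ of all events;
	\item a list $(u_s)$ of all variables that have a length;
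	\item a list $(t_s,x_s)$ of all pairs of variables such that $x_s$ has length $g_r$ for some $r$, with each pair occurring infinitely often.
\end{itemize}
The variables $u_1,\dots,u_s,p_1,\dots,p_s$ and the empty string are \emph{known at stage $s$}.

We define nonempty events $P_s\subseteq\Omega_s$, starting with the one-point set $P_0=\Omega_0$. Stage $s\geq1$ has three steps.
\begin{enumerate}
	\item Form $P'=P_{s-1}\times\Lambda_s$.
	\item Let $R_s$ be the larger of $P'\cap A_s$ and $P'\setminus A_s$, choosing the former in a tie.
	\item Let $\ell$ be the length of $x_s$. Let $\cV_s$ be the set of pairs $(u,w_C)$, where $u$ is known at stage $s$ and has length at most $\ell$, and $C\subseteq[1,s]$ is a chain of $F$. If some $Q$ satisfies the conclusions of Lemma \ref{lem:hash} for $R_s$, $t_s$, $x_s$ and the members of $\cV_s$, let $P_s$ be the least such $Q$. Otherwise, let $P_s=R_s$.
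\end{enumerate}
Each step is a finite search, so $P_s\in K$. By saturation, fix $\bar p$ with $(p_1,\dots,p_s)\in P_s$ for all $s$, and let $M_F=K[\bar p]$. Step (2) ensures that
\begin{equation}\label{eq:decide}
\text{if $\bar p$ lies in the event $A$, then $P_s\subseteq R_s\subseteq A$ for all large $s$.}
\end{equation}

Below, $O(\cdot)$ hides a standard constant, which may depend on the stage. Note that $|\cV_s|$ is standard, and that $g_r$ exceeds every standard multiple of $g_{r-1}$.

\begin{lem}\label{lem:invariant}
Let $j\leq s$, and let $C\subseteq(j,s]$ be a chain of $F$.
\begin{enumerate}
	\item For all $\beta$, we have $P_s[w_C=\beta]\leq O(1)\,2^{-|\beta|}$.
	\item If $u$ is known at stage $j$ and has length $g_r$, where $r\geq1$, then for all $\alpha,\beta$,
	\[ P_s[u=\alpha,\,w_C=\beta]\leq2^{O(g_{r-1})}\,P_j[u=\alpha]\,2^{-|\beta|}. \]
	For $s>j$, the same bound holds with $R_s$ in place of $P_s$.
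\end{enumerate}
\end{lem}
\begin{proof}
We use induction on $s$, the case $s=j$ being trivial. Step (1) adds an independent uniform coordinate, so it turns the bounds for $C\setminus\{s\}$ into the bounds for $C$. Step (2) multiplies proportions by at most $2$. Step (3) multiplies the proportions in part (1) by at most $16|\cV_s|$. If $\ell\geq g_r$, the same is true in part (2), because $(u,w_C)\in\cV_s$. Otherwise $\ell\leq g_{r-1}$, and Step (3) multiplies every proportion by at most $2^{\ell+2}=2^{O(g_{r-1})}$.
\end{proof}

The next lemma identifies the dependencies that we have created. If some unpredictable strings appear at different stages, and no one chain of $F$ can account for all of them, then together they determine every short string.

\begin{lem}\label{lem:dependence}
Fix $r,k\in\omega$. For each $i\leq k$, let $r<r_i\leq j_i$, and let $y_i$ be a variable of length $g_{r_i}$ that is known at stage $j_i$. Suppose that
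\begin{enumerate}
	\item[(a)] every chain of $F$ is disjoint from at least one of the intervals $[r_i,j_i]$;
	\item[(b)] $P_{j_i}[y_i=y_i(\bar p)]\leq2^{-g_{r_i}/2}$ for every $i\leq k$.
\end{enumerate}
Then every string in $M_F$ of length $g_r$ equals $h(y_0(\bar p),\dots,y_k(\bar p))$ for some finite function $h\in K$.
\end{lem}
\begin{proof}
Write the given string as $x(\bar p)$, where $x$ is a variable of length $\ell=g_r$, and let $t=(y_0,\dots,y_k)$. By \eqref{eq:decide}, for all large $s$ every $p\in R_s$ satisfies (b) in place of $\bar p$. Choose such an $s>\max_ij_i$ with $(t_s,x_s)=(t,x)$, and let $q=|\cV_s|$. We verify the hypothesis of Lemma \ref{lem:hash} for $R_s$.

Write $|v|$ for the total length of $v\in\cV_s$. Since $v$ has at most $2^{|v|}$ values, at least half of the $p\in R_s$ satisfy
\[ R_s[v=v(p)]\geq2^{-|v|}/(2q)\quad\text{for all }v\in\cV_s. \]
Fix such a $p$, and fix $v=(u,w_C)\in\cV_s$. By (a), choose $i$ such that $C$ misses $[r_i,j_i]$, and let $C^+=C\cap(j_i,s]$. The other elements of $C$ are less than $r_i$, and $u$ has length at most $g_r$. Hence $|v|\leq|w_{C^+}|+O(g_{r_i-1})$. By Lemma \ref{lem:invariant}(2),
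\begin{align*}
R_s[t=t(p),\,v=v(p)]
&\leq R_s[y_i=y_i(p),\,w_{C^+}=w_{C^+}(p)]\\
&\leq2^{O(g_{r_i-1})-g_{r_i}/2-|w_{C^+}|}\\
&\leq2^{O(g_{r_i-1})-g_{r_i}/2}\,R_s[v=v(p)]\\
&\leq2^{-\ell}\,R_s[v=v(p)].
\end{align*}
So Step (3) finds a set $Q$, and we may take $h=\{(t(p),x(p)):p\in P_s\}$.
\end{proof}

\subsection{When $F$ is $k$-deep}

\begin{prop}\label{prop:deep}
If $F$ is $k$-deep, then $M_F\models\IP^-_{k+1}$. If $F$ has an infinite chain, then $M_F$ expands to a model of $\RCA+\RAN$.
\end{prop}
\begin{proof}
Let $f=\varphi_e$ be an injection in the sense of $M_F$. Choose $r$ with $e<g_r$, and put $c=2g_r$. We claim that, in $M_F$, we have $w_C(\bar p)\in\partial^1I_c(f)$ for every finite chain $C$.

Let $\ell$ be the length of $w_C$, and let $L\geq\ell$ be in $K$. Working in $\cN$, let $S$ be the set of $\sigma\in\bits{\ell}$ for which there is an $e'<g_r$ such that
\begin{itemize}
	\item $\varphi_{e'}$ is defined and injective on $\bits{L}$, and
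	\item $|\varphi_{e'}(\tau)|<L-c$ for every $\tau\in\bits{L}$ extending $\sigma$.
\end{itemize}
Each $e'$ contributes density at most $2^{-c}$. So $S$ has density at most $g_r2^{-c}$, which is infinitesimal. Also $S\in K$ by Lemma \ref{lem:submodel}(2). Lemma \ref{lem:invariant}(1) and \eqref{eq:decide} now give $w_C(\bar p)\notin S$.

By $\BS_1$ in $M_F$ and $\Sigma_1$-elementarity, $\varphi_e$ is defined and injective on $\bits{L}$ in $\cN$. So $w_C(\bar p)$ has an extension $\tau$ of length $L$ with $|\varphi_e(\tau)|\geq L-c$. By $\Sigma_1$-elementarity again, there is such a $\tau$ in $M_F$. Taking $L=\ell$, and then $L=g_i$ for all large $i$, proves the claim.

For $\nu\in F$, let $\sigma_\nu=w_C(\bar p)$, where $C$ consists of $\nu$ and its predecessors. The map $\nu\mapsto\sigma_\nu$ preserves order. It sends infinite sets to unbounded sets, because $|\sigma_\nu|\geq g_\nu$. By the claim and induction on $j$, it sends $\partial^jF$ into $\partial^{j+1}I_c(f)$. This proves the first statement. The union of the $\sigma_\nu$ along an infinite chain is amenable, and it is $2$-random by the claim and Proposition \ref{prop:char}. So the second statement follows from Proposition \ref{prop:expand}.
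\end{proof}

\subsection{When $F$ is not $k$-deep}

The following completes the proof of Theorem \ref{thm:forest}.

\begin{prop}\label{prop:shallow}
If $F$ is not $k$-deep, then $M_F\models\neg\IP^-_{k+1}$.
\end{prop}
\begin{proof}
We first define a computable limit test in $M_F$. Consider those $i<g_0$ for which $G(i,s)$ codes a set of strings of a common length at most $s$, with density at most $2^{-c}/g_0$. Let $D_{c,s}$ consist of the strings of length $s$ that extend a member of one of these sets. Let $f$ be the injection given by Lemma \ref{lem:compress}.

Suppose towards a contradiction that $I=I_c(f)$ is $(k+1)$-deep in $M_F$. Choose $r$ with $2^{-g_r}\leq2^{-2c-4}/g_0$. Call a set $S\in K$ of strings of a common length \emph{small} if its density is at most $2^{-g_r}$. If $S$ is small, then by Lemma \ref{lem:approx} all sufficiently long extensions $\tau$ of its members lie in $D_{2c+4,|\tau|}$, and hence outside $I$. Therefore
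\begin{equation}\label{eq:small}
\text{no member of $\partial^1I$ extends a member of a small set.}
\end{equation}

Since $\partial^kF$ is finite, $\partial^{k+1}F$ is empty. Let the \emph{rank} of $\nu\in F$ be the largest $j$ with $\nu\in\partial^jF$. Only finitely many elements have rank $k$, and each $\nu$ lies below only finitely many elements whose rank is at least that of $\nu$. For $i=0,\dots,k$ in turn, we make the following choices.
\begin{enumerate}
	\item If $i=0$, choose $r_0>r$ greater than all elements of rank $k$. If $i>0$, choose $r_i>j_{i-1}$ so large that every element $\nu\geq r_i$ of $F$ has smaller rank than each of its predecessors in $[1,j_{i-1}]$.
	\item Choose $\sigma_i\in\partial^{k+1-i}I$ of length at least $g_r+g_{r_i}$, extending $\sigma_{i-1}$ if $i>0$.
	\item Let $\tau_i$ be the string formed by the $g_{r_i}$ bits of $\sigma_i$ that follow its first $g_r$ bits. Choose a variable $y_i$ of length $g_{r_i}$ with $y_i(\bar p)=\tau_i$, and a stage $j_i\geq r_i$ at which $y_i$ is known.
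\end{enumerate}
A chain of $F$ meeting all the intervals $[r_i,j_i]$ would yield $k+1$ strictly decreasing ranks, all less than $k$. So hypothesis (a) of Lemma \ref{lem:dependence} holds.

Suppose that (b) fails for some $i$. Then $\tau_i$ lies in $T=\{\beta:P_{j_i}[y_i=\beta]>2^{-g_{r_i}/2}\}$. This set belongs to $K$ and has density at most $2^{-g_{r_i}/2}$. So $\sigma_k$ extends a member of the small set $\{\alpha\beta:|\alpha|=g_r,\ \beta\in T\}$.

If instead (b) holds, then the first $g_r$ bits of $\sigma_k$ are $h(\tau_0,\dots,\tau_k)$ for some $h\in K$. So $\sigma_k$ extends a member of the small set
\[ \{\alpha\beta:|\alpha|=g_r,\ |\beta|=g_{r_k},\ \alpha=h(\beta\res g_{r_0},\dots,\beta\res g_{r_k})\}. \]
Since $\sigma_k\in\partial^1I$, both cases contradict \eqref{eq:small}.
\end{proof}

\section{Quantifier complexity}\label{sec:complexity}

In this section we prove Theorem \ref{thm:main}(3). The models of a theory of bounded quantifier complexity form a Borel set of finite rank; see \cite{AGLRZ} for a general study of this connection. We pull this bound back along the map $F\mapsto M_F$. View $\mathcal{F}$ as a subspace of $2^{\omega\times\omega}$ by identifying each forest with its reflexive order relation.

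\begin{lem}\label{lem:borel}
If $n\geq1$ and $\Gamma$ is a set of $\Pi_n$ sentences, then $\{F:M_F\models\Gamma\}$ is a $\boldsymbol{\Pi}^0_n$ subset of $\mathcal{F}$.
\end{lem}
\begin{proof}
Let $\theta$ be a $\Delta_0$ formula and $\bar u$ a tuple of variables. The event $\{p:\theta(\bar u(p))\}$ is $A_s$ for some $s$ that does not depend on $F$. We have $M_F\models\theta(\bar u(\bar p))$ if and only if $R_s\subseteq A_s$. This depends only on the restriction of $F$ to $[1,s]$, so it is a clopen condition. Quantifiers over $M_F$ are quantifiers over the fixed countable set of variables, and the lemma follows.
\end{proof}

It remains to show that being $k$-deep for all $k$ is not a property of finite Borel rank. We use the method of true stages (see Montalb\'an \cite{Montalban}). Below, $Y^{(n)}$ is the $n$th Turing jump of $Y$.

\begin{lem}\label{lem:true}
Fix $n\in\omega$. Uniformly in $Y\in2^\omega$, one can compute a forest $H_n=(\omega,\leq_n)$ and strings $\lambda_n(s)$ such that
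\begin{enumerate}
	\item if $s\leq_nt$, then $s\leq t$ and $\lambda_n(s)\preceq\lambda_n(t)$;
	\item $H_n$ has an infinite chain $C_n$, closed under predecessors, such that $\bigcup_{s\in C_n}\lambda_n(s)=Y^{(n)}$;
	\item $\partial^nH_n\subseteq C_n$.
\end{enumerate}
\end{lem}
\begin{proof}
For $n=0$, take the usual order, $\lambda_0(s)=Y\res s$, and $C_0=\omega$.

Given the data for $n$, let $W_s$ be the set of $e<s$ such that $\Phi_e^{\lambda_n(s)}(e)$ halts within $s$ steps. These sets increase along $\leq_n$, and their union along $C_n$ is $Y^{(n+1)}$. Let $\mu(s)$ be the least element of $W_s\setminus\bigcup_{s'<_ns}W_{s'}$, or $s$ if there is none. Let $\lambda_{n+1}(s)=W_s\res\mu(s)$. Declare $s\leq_{n+1}t$ if $s\leq_nt$ and $\mu(s')\geq\mu(s)$ whenever $s\leq_ns'\leq_nt$. This is a forest order. It satisfies (1), because no number below $\mu(s)$ is enumerated after $s$ on the way to $t$.

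Let $C_{n+1}$ be the set of $s\in C_n$ such that $\mu(s')\geq\mu(s)$ for all later $s'\in C_n$. This is a $\leq_{n+1}$-chain closed under predecessors. Along $C_n$ the function $\mu$ takes each value at most twice, so it tends to infinity. Hence $C_{n+1}$ is infinite, and its labels are arbitrarily long initial segments of $Y^{(n+1)}$.

Finally, $\partial^nH_{n+1}\subseteq\partial^nH_n\subseteq C_n$. So an element of $\partial^{n+1}H_{n+1}$ lies $\leq_{n+1}$-below infinitely many elements of $C_n$, and therefore belongs to $C_{n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
Suppose that a set of $\Pi_n$ sentences, where $n\geq1$, axiomatizes the first-order part of $\RCA+\RAN$. By Theorems \ref{thm:main}(1) and \ref{thm:forest} and Lemma \ref{lem:borel}, the set
\[ \mathcal{D}=\{F\in\mathcal{F}:F\text{ is $k$-deep for all }k\in\omega\} \]
is $\boldsymbol{\Pi}^0_n$. Choose $e$ such that $U=\{Y:e\in Y^{(n)}\}$ is $\boldsymbol{\Sigma}^0_n$-complete, and hence not $\boldsymbol{\Pi}^0_n$. Let $F_Y$ be the restriction of $H_n$ to $\{s:\lambda_n(s)(e)=1\}$, transported to the even numbers by $s\mapsto2s+2$. The map $Y\mapsto F_Y$ is continuous. If $Y\in U$, then $F_Y$ has an infinite chain. If $Y\notin U$, then the restriction is disjoint from $C_n$, so $\partial^nF_Y=\emptyset$. Thus $U$ is a continuous preimage of $\mathcal{D}$, a contradiction.
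\end{proof}

\section{Additional results}\label{sec:additional}

We now return to the principles $\php{m}{n}$. The next lemma is our way of making them fail.

\begin{lem}\label{lem:lists}
Let $M=K[\bar p]$, and let $m>n\geq 2$ be in $M$. Suppose that a total computable function, with parameters in $M$, sends each $(a_0,\dots,a_i)$ with $i\in\omega$ to a list $E_i$ of at most $n$ numbers, and that each list extends the previous one. If every $x<m$ in $M$ occurs in some $E_i$, then $\php{m}{n}$ has a computable counterexample in $M$.
\end{lem}
\begin{proof}
Let $E_{i,s}$ be the output obtained from $(G(0,s),\dots,G(i,s))$. Find the least $i\leq s$ such that $x$ occurs among the first $n$ entries of $E_{i,s}$, and let $f_s(x)$ be its first position there. If there is no such $i$, let $f_s(x)=0$. By Lemma \ref{lem:approx}, $f_s(x)$ converges in $M$ to the first position of $x$ in the lists $E_i$. This position determines $x$.
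\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nophp}]
Let $F\in\mathcal{F}$ have an infinite chain, and expand $M_F$ by Proposition \ref{prop:deep}. Given $m\in M_F$, choose $r$ with $m\leq g_r$, and regard the numbers below $m$ as strings of length $g_r$. Choose an odd $j>r$. We apply Lemma \ref{lem:dependence} with $k=0$, $y_0=p_j$, and $r_0=j_0=j$.

Hypothesis (a) holds because $j\notin F$. For (b), note that $p_j$ is uniformly distributed after Step (1) of stage $j$. As in the proof of Lemma \ref{lem:invariant}, the other two steps give $P_j[p_j=\alpha]\leq2^{O(g_{j-1})-g_j}\leq2^{-g_j/2}$ for every $\alpha$.

So every $x<m$ in $M_F$ equals $a_i(p_j)$ for some $i\in\omega$. For any nonstandard $n<m$, apply Lemma \ref{lem:lists} to $E_i=(a_0(p_j),\dots,a_i(p_j))$, reading undefined entries as $0$.
\end{proof}

\subsection{Implications between the principles $\php{m}{n}$}\label{sub:implications}

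Dzhafarov and Goh \cite{DG} observed that a complete description of the Weihrauch reductions between these principles would settle open problems in finite combinatorics. Provable implication allows a principle to be applied any fixed number of times, and here a complete description is possible. Particular separations between such principles were obtained in \cite{BCWWY,Wang}.

\begin{thm}\label{thm:classify}
Let $\mathcal{S}$ be a primitive recursive set of quadruples $(m,n,m',n')$ with $m>n\geq2$ and $m'>n'\geq2$. Write $\rho=m/n$ and $\rho'=m'/n'$. The following are equivalent:
\begin{enumerate}
	\item $\RCA$, together with all true $\Pi_1$ sentences, proves the statement that $\php{m'}{n'}$ implies $\php{m}{n}$ for all quadruples in $\mathcal{S}$;
	\item there is a constant $d\geq1$ such that every quadruple in $\mathcal{S}$ with $n>d$ satisfies $n\leq(n')^d$ and at least one of $\rho'\leq\rho^d$ and $(\rho'-1)^d\leq\rho-1$.
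\end{enumerate}
\end{thm}

Write $b\hookrightarrow a$ if there is a $\Sigma^0_2$ injection from $b$ to $a$. In $\RCA$, this holds if and only if $b$ is the union of an increasing, uniformly $\Pi^0_1$ sequence of sets $S_j$ of size at most $a$. We call such a sequence a \emph{cover}. Indeed, given an injection, let $S_j$ be the set of arguments whose value has a $\Sigma^0_2$ witness below $j$. Given a cover, list the elements by the first $S_j$ in which they appear, breaking ties by size, and send each to its position. Both directions use only $\IS^0_1$, which ensures that each $S_j$ is a coded finite set.

\begin{proof}[Proof that (2) implies (1)]
We work in a model of the theory in (1). For $a\geq1$ and rational $\gamma>1$, let $R(a,\gamma)$ say that $b\hookrightarrow a$ for some $b\geq\gamma a$. We establish three facts.

\emph{(i) If $R(a,\gamma)$ and $x\geq a$, then $R(x,\gamma^d)$ for every standard $d\geq1$.} Write $x=qa+r$ with $r<a$. From $b\hookrightarrow a$ we get $qb+r\hookrightarrow x$, and $(qb+r)/x\geq(1+\gamma)/2\geq\sqrt\gamma$. Now compose $2d$ such injections.

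\emph{(ii) If $R(a^2,\gamma)$, then $R(a,\gamma)$.} Let $b=\lceil\gamma a\rceil\leq\gamma(a+1)$. By (i), we have $b^2\hookrightarrow(a+1)^2\hookrightarrow(a+1)^2-1$. Take a corresponding cover $(S_j)$ of the grid $b\times b$. If some row meets every $S_j$ in at most $a$ points, then $b\hookrightarrow a$. Otherwise, the sets of rows meeting $S_j$ in more than $a$ points form a cover of $b$ by sets of size at most $a$.

\emph{(iii) If $0<\eta\leq1$ and $R(a,1+\eta^2)$, then $R(a,1+\eta)$.} Let $b=\lceil(1+\eta^2)a\rceil$, and cover $b$ by sets $S_j$ of size at most $a$. If every complement $b\setminus S_j$ has size at least $\eta a$, then $b\hookrightarrow b-\lceil\eta a\rceil$. Otherwise some complement has size $z<\eta a$, and restricting the later sets to it gives $z\hookrightarrow z-(b-a)$. In either case $R(a_0,1+\eta)$ holds for some $a_0\leq a$, and (i) applies.

Now suppose $m\hookrightarrow n$ for a quadruple in $\mathcal{S}$. Then $n$ is nonstandard. The inequalities in (2) hold, because for fixed $d$ the assertion there is a true $\Pi_1$ sentence. By (i) and $d$ applications of (ii), we have $R(n',\rho)$. If $\rho'\leq\rho^d$, then (i) gives $m'\hookrightarrow n'$. Otherwise $(\rho'-1)^d\leq\rho-1<\rho'-1$, so $\rho'-1<1$, and $d$ applications of (iii) give $m'\hookrightarrow n'$.
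\end{proof}

\begin{proof}[Proof that (1) implies (2)]
Suppose (2) fails. The condition in (2) weakens as $d$ grows, so $\cN$ contains a quadruple in $\mathcal{S}$ that violates it for every standard $d$. In particular, $n$ is nonstandard. In Section \ref{sub:base}, let $g_0$ code this quadruple, and let $\Lambda_i=m'$ for all $i$. Every $K[\bar p]$ satisfies the true $\Pi_1$ sentences. So it suffices to choose $\bar p$ such that, for the computable sets of $K[\bar p]$, the statement $\php{m'}{n'}$ holds and $\php{m}{n}$ fails.

List all variables as $e_1,e_2,\dots$, with $e_j$ involving only the first $j-1$ coordinates. Let $S(e,i)$ be the set of $x<m'$ such that $\varphi_e(\seq{x,w})$ diverges for some $w<g_i$. For standard $i$ and $j$, consider the requirement
\begin{equation}\label{eq:req}
p_j\notin S(e_j(\bar p),i)\quad\text{or}\quad|S(e_j(\bar p),i)|>n'.
\end{equation}
By Lemma \ref{lem:submodel}, these requirements rule out every cover of $m'$ by sets of size at most $n'$ in $K[\bar p]$, so they ensure $\php{m'}{n'}$. The sets $S(e,i)$ increase with $i$. So finitely many requirements exclude at most $n'$ values of each $p_j$, given the earlier coordinates. Hence finitely many requirements with $j\leq s$ hold together on a proportion at least $\delta^s$ of $\Omega_s$, where $\delta=1-1/\rho'$. There are three cases.

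\emph{Case 1: $n>(n')^d$ for all standard $d$.} We may assume from the outset that $m'=n'+1$, since this only strengthens $\php{m'}{n'}$. By saturation, choose $\bar p$ satisfying \eqref{eq:req}. Each element of $K[\bar p]$ lies in the range of a variable, which is a set in $K$ of size at most $(m')^s\leq\sqrt n$. Apply Lemma \ref{lem:lists}, letting $E_i$ list the members of those among $a_0,\dots,a_i$ that are sets of size at most $\sqrt n$.

In the remaining cases, $\rho'>\rho^d$ and $(\rho'-1)^d>\rho-1$ for all standard $d\geq1$.

\emph{Case 2: $\rho-1$ is not infinitesimal.} Then $\rho'>(2\rho)^d$ for all standard $d$. So the largest $L\leq n$ with $(2L\rho)^L\leq\rho'$ is a nonstandard element of $K$. Divide $m$ into at most $2L\rho$ intervals of size at most $2n/L$. For each variable with values in $m$ in turn, require its value to lie in the interval that is most popular given the previous such choices. The first $q$ choices hold together on a proportion at least $(2L\rho)^{-q}$, which exceeds $s/\rho'\geq1-\delta^s$ for all standard $s$. So some $\bar p$ satisfies these choices as well as \eqref{eq:req}. The chosen intervals belong to $K$, and Lemma \ref{lem:lists} applies as in Case 1, with $2n/L$ in place of $\sqrt n$.

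\emph{Case 3: $\rho-1$ is infinitesimal.} Let $A=\lceil2/\delta\rceil$. Since $\delta\geq\min(\rho'-1,1)/2$, we have $A^d<1/(\rho-1)$ for all standard $d$. Let $N$ be largest with $A^{N^2}\leq1/(\rho-1)$, so that $N$ is nonstandard, and let $L=A^N$.

Put $Z_{-1}=m$. Let $Z_i$ consist of the $\lfloor|Z_{i-1}|/L\rfloor$ elements of $Z_{i-1}$ that occur least often as values of $a_i$. Here we break ties by size, and we treat $a_i$ as empty if it is not a function. If $a_i$ is a variable, then its value lies in $Z_i$ on a proportion at most $1/L$ of its domain. Since $q/L<\delta^s$ for all standard $q$ and $s$, some $\bar p$ satisfies \eqref{eq:req} and has $a_i(\bar p)\notin Z_i$ for every variable $a_i$. Finally, by induction on $i\in\omega$,
\[ |Z_i|\geq m/(2L)^{i+1}\geq m(\rho-1)\geq m-n. \]
So Lemma \ref{lem:lists} applies, with $E_i$ listing $m\setminus Z_i$ in order of removal.
\end{proof}

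\end{document}
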